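# Spectrum and Casimir energy of the rotating string at finite Gauss–Bonnet coupling and arbitrary end masses

Claude

*Autonomous unpublished manuscript*

**Abstract.** The one-loop energy of the rotating Nambu–Goto string with a Gauss–Bonnet term and massive ends is obtained in $D$ dimensions, exactly in the coupling and in both masses. The boundary conditions of this model are overdetermined, so we define it as the limit of a rigid string with vanishing rigidity. All $D-2$ polarizations then oscillate, and finitely many modes, which we count, grow exponentially. The real part of the energy interpolates between the Lüscher term and the Regge intercept one. It is not always negative.

&nbsp;

A long chromoelectric flux tube is described by an effective string theory [1]. Zero-point oscillations give two universal predictions of this description: the Lüscher term $-\pi(D-2)/24L$ in the energy of a static string of length $L$ [2], and the intercept $1$ of the leading Regge trajectory of an open string [3]. Between these regimes the answer depends on the dynamics of the ends.

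The simplest ways to change this dynamics are to attach masses to the ends [4] and to add the Gauss–Bonnet term [5]. In this letter we study their combination [6],

$$
S=-\int d^2\xi\,\sqrt{-g}\,\Big(\gamma+\frac{\alpha}{2}R\Big)-\sum_{i=1}^2 m_i\int ds_i . \tag{1}
$$

Here $g_{ab}$ is the induced metric, $R$ is its curvature and $s_i$ is the proper time of the $i$-th end. We take $\gamma>0$, $\alpha>0$, $m_i\ge0$ and $D\geq3$.

Hadasz calculated a Casimir energy for (1) in [7], extending his treatment of massless ends [8]. He used planar oscillations only and found an energy that is always negative and behaves as $-1/12L$ for long strings. Baker and Steinke [9] obtained the determinants for prescribed end trajectories and recognized that the logarithmic divergence renormalizes the geodesic curvature term. For $\alpha=0$, Zahn [10] derived the intercept $1$ by covariant renormalization, and Sonnenschein and Weissman [11] calculated mass corrections. Cuomo et al. [12] treated general end actions in a large-spin expansion. To our knowledge, no calculation with all polarizations and dynamical ends has been made at finite $\alpha$.

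The spectrum used in [7] cannot be taken over when a mass is nonzero. There the string is described by a complex Liouville field $\Phi$, whose oscillating perturbation obeys $\Phi_1=\mathrm{Im}\,\partial_\sigma\Phi_1=0$ at the ends. But one of the exact boundary conditions is

$$
\gamma-\alpha q^2e^{2\mathrm{Re}\,\Phi}=\pm m_i\,\partial_\sigma e^{\mathrm{Re}\,\Phi/2},
$$

with $q$ constant, and it also requires $m_i\,\mathrm{Re}\,\partial_\sigma\Phi_1=0$. Each mode solves a second order equation in $\sigma$, so it vanishes identically if $m_i\ne0$.

We first locate the surplus condition and show that it disappears when (1) is regarded as a limit of the rigid string. We then determine the whole spectrum and the energy, which is given by Eqs. (21) and (22).

Let $T$ be the unit tangent to the trajectory of an end, and write $\dot T=kN$, where $N$ is a unit vector and the dot means $d/ds$. Let $n$ be the inward unit vector tangent to the worldsheet and orthogonal to $T$, and let $\psi$ be the angle between $n$ and $N$. The Gauss–Bonnet theorem turns the curvature term into $\alpha\sum_i\int k\cos\psi\,ds_i$, with the sign convention of [6, 7]. Thus

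$$
S=S_0-\alpha\sum_i\int k(1-\cos\psi)\,ds_i,\qquad
S_0=-\gamma\int d^2\xi\sqrt{-g}-\sum_i\int(m_i-\alpha k)\,ds_i . \tag{2}
$$

The ends in $S_0$ are rigid particles [13]. Varying the slope of the string at a fixed end trajectory adds $\psi=0$ to the equations of $S_0$. This is the surplus condition.

We omit the index $i$ when discussing one end. For planar motion the Frenet equations are $\dot N=kT+\kappa B$ and $\dot B=-\kappa N$. Under $\delta X=aN+bB$,

$$
\delta(ds)=ka\,ds,\qquad \delta k=\ddot a-(k^2+\kappa^2)a-2\kappa\dot b-\dot\kappa b . \tag{3}
$$

The boundary equation of $S_0$ is therefore

$$
\gamma n=(mk+\alpha\kappa^2)N-\alpha\dot\kappa B. \tag{4}
$$

The straight string rotating with angular velocity $\omega$ is

$$
X=\omega^{-1}(\tau,\ \sin\sigma\cos\tau,\ \sin\sigma\sin\tau,\ 0,\dots,0),\qquad -\theta_1\le\sigma\le\theta_2 .
$$

It has $\psi=0$ and length $L=(\sin\theta_1+\sin\theta_2)/\omega$. With $t=\tan\theta$ and $h=1/\cos\theta$, we have

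$$
k=\omega ht,\qquad \kappa=\omega h^2,\qquad \gamma=mk+\alpha\kappa^2 , \tag{5}
$$

in agreement with [6]. These equations fix $\theta\in(0,\pi/2)$ uniquely for $0<\omega<\sqrt{\gamma/\alpha}$. We shall use the abbreviations

$$
\ell=\theta_1+\theta_2,\qquad x=\alpha\kappa^2/\gamma,\qquad \beta=x/h^2 .
$$

Then $0<\beta<x\le1$, and $x=1$ exactly when the end is massless.

A small normal displacement $\varphi(\sigma)e^{y\tau}$ satisfies [9, 10]

$$
\mathcal L\varphi\equiv-\varphi''+(y^2+V)\varphi=0 . \tag{6}
$$

Here $V=2/\cos^2\sigma$ for the planar polarization ($\parallel$), and $V=0$ for the other $D-3$ polarizations ($\perp$). We write $\partial=\pm\partial_\sigma$ for the outward derivative at an end, so that the derivative along $n$ is $-\omega h\,\partial$.

For a $\perp$ displacement, the quadratic end Lagrangian in $S_0$ is $\frac12(m+\alpha k)\dot\varphi^2+\alpha\ddot\varphi^2/2k$. Using $d/ds=\omega hy$ and (5), we obtain

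$$
t\,\partial\varphi+y^2\big[1-\beta(1+y^2)\big]\varphi=0 . \tag{7}
$$

The tilt is $\psi=-\omega h\,\partial\varphi-\chi$, where $\chi=\ddot\varphi/k$ is the angle through which $N$ turns.

For a planar displacement we may identify $b$ with the end value of $\varphi$, absorbing a possible sign in $a$. The same expression for $\psi$ holds with $\chi=B\cdot\delta N$, and the Frenet equations give

$$
k\chi=\ddot b-\kappa^2b+2\kappa\dot a,\qquad \delta\kappa=\dot\chi-k\dot b-2k\kappa a .
$$

The linearization of (4) is $m\,\delta k+2\alpha\kappa\,\delta\kappa=0$ and $\gamma\psi+\alpha\,\delta\dot\kappa=0$. With $Y=y^2-t^2$, these equations become

$$
M_1a-M_2\varphi=0,\qquad t\,\partial\varphi+M_3\varphi+M_2a=0, \tag{8}
$$

where

$$
M_1=(1+3x)Y-(1-x)h^2,\quad M_2=2hy(1-\beta Y),\quad M_3=y^2-h^2-\beta y^2(Y-h^2).
$$

At $\alpha=0$, Eqs. (7) and (8) reduce to the conditions of [10].

Now add to (1) the rigidity term [14], written as $-(\gamma\varepsilon^2/2\omega^2)\int\sqrt{-g}\,(\Box X)^2$. Its effect on a nonrotating string was studied in [15]. The equation of motion becomes of fourth order, so the number of boundary conditions is correct. The rotating string remains a solution, since $\Box X=0$ on it. We show that *as $\varepsilon\to0$, the exponents $y$ in any bounded region converge, with multiplicities, to those of (6)–(8), with no further condition.*

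The rigidity contributes $-\frac12\gamma\varepsilon^2\int(\mathcal L\varphi)^2\cos^{-2}\!\sigma\,d\tau d\sigma$ to the quadratic action. Put $\varphi_1=-\varepsilon^2\mathcal L\varphi/\cos^2\sigma$ and $\varphi_0=\varphi-\varphi_1$. The equation of motion splits into

$$
\mathcal L\varphi_0=0,\qquad(\mathcal L+\varepsilon^{-2}\cos^2\sigma)\varphi_1=0 ,
$$

and the variation of the bulk action leaves $-\gamma(\partial\varphi_0\,\delta\varphi+\varphi_1\,\partial\delta\varphi)$ at each end. Varying the slope now gives $\alpha k\psi=\gamma\varphi_1$. The remaining conditions are (7) or (8) for $\varphi_0$, up to terms proportional to the end values of $\varphi_1$.

For bounded $y$ and small $\varepsilon$,

$$
\mathrm{Re}\sum_{\rm ends}\bar\varphi_1\partial\varphi_1
=\int\Big[|\varphi_1'|^2+\Big(\mathrm{Re}\,y^2+V+\frac{\cos^2\sigma}{\varepsilon^2}\Big)|\varphi_1|^2\Big]d\sigma
\ \ge\ \frac{c}{\varepsilon}\sum_{\rm ends}|\varphi_1|^2 ,
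$$

with $c>0$. Hence $\varphi_1$ is determined by its two end slopes, analytically in $y$, and its end values are $O(\varepsilon)$ times these slopes.

Take as unknowns the two slopes, the two constants in $\varphi_0$ and, in the planar case, $a_1$ and $a_2$. The matrix of the boundary conditions then converges locally uniformly in $y$. In the limit, $\psi=0$ merely fixes $\partial\varphi_1$, and the other equations are (7) or (8). Hurwitz's theorem proves the claim. Physically, the string meets the surplus condition by bending in a layer of vanishing width. From now on, (6)–(8) define the fluctuations of the model.

The solutions of (6) are $e^{\pm y\sigma}$ in the $\perp$ sector and $(\tan\sigma\pm y)e^{\pm y\sigma}$ in the planar sector. Up to sign, their Wronskians are $2y$ and $2y(y^2+1)$. At the right end, the left side of (7) evaluated on $e^{y\sigma}$ is $yP^\perp(y)e^{y\theta}$, where

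$$
P^\perp(y)=t+y-\beta y(1+y^2). \tag{9}
$$

Elimination of $a$ from (8) similarly produces a polynomial, which factorizes:

$$
M_1\big[t(y^2+ty+h^2)+M_3(y+t)\big]+M_2^2(y+t)=y(y^2+1)P^\parallel(y).
$$

Here

$$
\begin{aligned}
P^\parallel(y)&=y(y+t)\,U-M_1,\qquad U=2+x+x^2-\beta(1-x)Y,\\
&=4t(y+t)+(1-x)\big[h^2+3Y-(2+x+\beta Y)\,y(y+t)\big].
\end{aligned} \tag{10}
$$

The factorization is checked by multiplying out, using $h^2=1+t^2$ and $x=\beta h^2$. The polynomial $P^\parallel$ is quartic for a massive end and linear for a massless one.

The left end is obtained by $\sigma\to-\sigma$. After division by the Wronskians, the characteristic determinants are proportional to $y\Delta^\perp$ and $y(y^2+1)\Delta^\parallel$, where in each sector

$$
\Delta(y)=P_1(y)P_2(y)\,e^{\ell y}-P_1(-y)P_2(-y)\,e^{-\ell y}. \tag{11}
$$

Dirichlet conditions correspond to $P^\perp=1$ and $P^\parallel=y+t$, with the zeros of the Wronskian removed. The latter gives the frequencies used in [7]. By (10), it agrees with our planar spectrum when both masses vanish.

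We next locate all zeros of $\Delta$. A zero $y=iw$ with $w>0$ describes an oscillation of frequency $\omega w$. Such zeros occur when

$$
\Theta(w)\equiv\ell w+\arg P_1(iw)+\arg P_2(iw)=j\pi,\qquad j=1,2,\dots, \tag{12}
$$

where $\Theta(0)=0$. Let $r=2$ in the $\perp$ sector, and let $r$ be the number of massive ends in the planar sector. We prove that *Eq. (12) has exactly one root $w_j$ for each $j$, with $w_1=1$. The other zeros of $\Delta$, besides $\pm iw_j$, are the origin and exactly $r$ real pairs $\pm y_1,\dots,\pm y_r$. All zeros are simple.*

First consider one end. Both polynomials satisfy $P(0)>0$ and $P'(0)>0$. For $w>0$,

$$
P^\perp(iw)=t+iw(1-\beta+\beta w^2),\qquad \mathrm{Im}\,P^\parallel(iw)=twU>0 .
$$

Thus $\arg P(iw)$ stays in $(0,\pi)$. It tends to $\pi/2$ in the linear and cubic cases and to $\pi$ in the quartic case. By the argument principle, the cubic and the quartic each have exactly one zero $y_*$ with positive real part, and it is necessarily real.

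We need the sign of $P(-y_*)$. From (9), $P^\perp(-y_*)=2t>0$. In the planar case $y_*(y_*+t)U=M_1$. The inequality $U\le0$ would require $Y>h^2$ and hence $M_1>0$, a contradiction. So $U>0$ at $y_*$, and $P^\parallel(-y_*)=-2ty_*U<0$.

For $y\ge0$ define

$$
Z_i(y)=P_i(y)e^{\theta_iy}+iP_i(-y)e^{-\theta_iy},\qquad\text{so that}\qquad \Delta=\mathrm{Re}\,(Z_1Z_2).
$$

By the signs just found, $Z_i$ never vanishes. Its argument starts at $\pi/4$ and tends to $0$, $\pi$ or $-\pi$ for a linear, cubic or quartic $P_i$, respectively. Since $\Delta'(0)>0$, the argument of $Z_1Z_2$ lies just below $\pi/2$ for small positive $y$. It tends to $2\pi$ in the $\perp$ sector and to $-r\pi$ in the planar sector. Consequently $\Delta$ has at least $r$ distinct positive zeros.

Let $d=\deg P_1P_2$, and take a circle $|y|=\rho$ with $\ell\rho+d\pi/2=(K+\frac12)\pi$ and $K$ a large integer. Rouché's theorem, applied with the leading part $y^d[e^{\ell y}-(-1)^de^{-\ell y}]$ of (11), gives $2K+1$ zeros inside. On the other hand,

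$$
\Theta(\rho)=\ell\rho+(d-2r)\frac{\pi}{2}+o(1)=\Big(K-r+\frac12\Big)\pi+o(1).
$$

Hence (12) supplies at least $2(K-r)$ zeros on the imaginary axis. Together with the origin and the $2r$ real zeros, they exhaust the count. Finally, $P^\perp(i)=t+i$ and $P^\parallel(i)=2(1+x)t(t+i)$ both have argument $\pi/2-\theta$, so $\Theta(1)=\pi$. This completes the proof.

The string therefore has exactly $2(D-3)$ growing modes out of the plane, and one growing planar mode for each massive end. The double zeros of the determinants at $y=0$, and of the planar determinant at $y=\pm i$, belong to the centre of mass, the rotation angle and their momenta. As explained in [10], they carry no zero-point energy, while the $\perp$ mode $w_1=1$ does. We therefore omit $w_1$ in the planar sector only. A growing mode enters the zero-point sum with $w=-iy_j$ [16].

The Casimir energy is the one-loop correction to the mass at fixed angular momentum. Following [9], we separate the interior fluctuations from those of the ends. Following [10], we require the subtractions to be local in the induced metric. Let $E_{\rm Dir}$ be the energy given by the covariant $\zeta$-function determinants with Dirichlet conditions, and let $\omega w^{\rm Dir}$ be the corresponding frequencies. We define

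$$
E_{\rm Cas}=E_{\rm Dir}+\frac{\omega}{2}\lim_{\delta\to0}\Big[\sum we^{-\delta w}-\sum w^{\rm Dir}e^{-\delta w^{\rm Dir}}\Big], \tag{13}
$$

where the sums include all polarizations. We shall see that the limit exists without any subtraction.

To evaluate the sums, let $P_1$ and $P_2$ be any real polynomials and put

$$
P_1(y)P_2(y)={\rm const}\prod_z(y+z),\qquad
G(y)=1-\frac{P_1(-y)P_2(-y)}{P_1(y)P_2(y)}\,e^{-2\ell y}.
$$

Integrate $-iy\,e^{i\delta y}\Delta'/\Delta$ around the sector $\vartheta<\arg y<\pi-\vartheta$. Choose $\vartheta>0$ so small that neither $\Delta$ nor $P_i$ vanishes for $0<\arg y\le\vartheta$. On the circles used above $\Delta'/\Delta$ is bounded, so the closing arcs do not contribute. The two rays give complex conjugate terms, and

$$
\frac12\sum_{\mathrm{Re}\,w>0}we^{-\delta w}
=-\frac1{2\pi}\,\mathrm{Re}\int_0^{e^{i\vartheta}\infty}ye^{i\delta y}\Big[\ell+\sum_z\frac1{y+z}+\frac{G'}{G}\Big]dy . \tag{14}
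$$

The first term is elementary. For the second we use

$$
\int_0^{e^{i\vartheta}\infty}\frac{y\,e^{i\delta y}}{y+z}\,dy=\frac i\delta+z\Big(\log\delta z+\gamma_E-\frac{i\pi}{2}\Big)+o(1),
$$

where $\gamma_E$ is Euler's constant and the logarithm is principal. In the third term we set $\delta=0$, move the ray to the real axis and integrate by parts. Poles on that axis have real residues and do not affect the real part. The right side of (14) becomes

$$
\frac{\ell}{2\pi\delta^2}-\frac{\log\delta+\gamma_E}{2\pi}\sum_z z+\mathcal E[P]+o(1), \tag{15}
$$

with

$$
\mathcal E[P]=I[P]-\frac1{2\pi}\,\mathrm{Re}\sum_z z\log z,\qquad
I[P]=\frac1{2\pi}\int_0^\infty\log|G(y)|\,dy . \tag{16}
$$

By (9) and (10), each end contributes $0$ to $\sum z$ in the $\perp$ sector and $t$ in the planar sector. These are also the Dirichlet values. The divergences in (13) thus cancel, and the logarithms do so at each end separately. The second term of (13) has real part

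$$
\omega\Big\{(D-3)\big(\mathcal E[P^\perp]-\mathcal E[1]\big)+\mathcal E[P^\parallel]-\mathcal E[y+t]\Big\}. \tag{17}
$$

It remains to calculate $E_{\rm Dir}$. In units of a renormalization scale $\mu$, the Euclidean induced metric is $e^{2\Omega}(d\tau^2+d\sigma^2)$, where $\Omega=\log(\mu\cos\sigma/\omega)$. We connect it to the flat metric through the operators

$$
A_u=e^{-2u\Omega}(-\partial_\tau^2-\partial_\sigma^2+V),\qquad 0\le u\le1 .
$$

We use the following standard result [17]. For an operator $A=-\nabla^2+W$ on a compact surface with Dirichlet conditions, the constant term of $\mathrm{Tr}\,(\Omega e^{-\epsilon A})$ as $\epsilon\to0$ is

$$
\mathsf a(\Omega,A)=\frac1{4\pi}\int\Omega\Big(\frac R6-W\Big)+\frac1{12\pi}\oint\Omega\,k_g+\frac1{8\pi}\oint\partial_{\rm out}\Omega .
$$

In this formula $R>0$ on a sphere and $k_g>0$ on the boundary of a flat disc. Moreover, $\frac{d}{du}\log\det A_u=-2\,\mathsf a(\Omega,A_u)$.

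Take $\tau$ periodic and let its period tend to infinity. For our family, $\sqrt g\,R=-2u\Omega''$, $\sqrt g\,W=V$ and $k_g\,ds=u\,\partial\Omega\,d\tau$. Per unit $\tau$ we get

$$
\frac12\log\frac{\det A_1}{\det A_0}
=-\frac1{24\pi}\int\Omega'^2d\sigma+\frac1{4\pi}\int V\Omega\,d\sigma+\frac{t_1+t_2}{8\pi}, \tag{18}
$$

where

$$
\int\Omega'^2d\sigma=t_1+t_2-\ell,\qquad
\int\frac{\Omega\,d\sigma}{\cos^2\sigma}=\sum_it_i\Big(1+\log\frac{\mu}{\omega h_i}\Big)-\ell . \tag{19}
$$

For the flat operator, $\frac12\log\det A_0$ per unit $\tau$ equals the finite part of the zero-point sum, up to a numerical multiple of the coefficient of its logarithmic divergence [18]. By (15), that coefficient is zero or proportional to $t_1+t_2$. All numerical multiples of $t_1+t_2$ can be absorbed in $\mu$. Hence

$$
\frac{E_{\rm Dir}}{\omega}=(D-3)\,\mathcal E[1]+\mathcal E[y+t]-\frac12+\frac{D-14}{24\pi}\,\ell+\frac1{2\pi}\sum_it_i\log\frac{\mu}{\omega h_i}. \tag{20}
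$$

The term $-\frac12$ removes the planar root $w=1$.

Adding (17) and (20), we arrive at the main result,

$$
\boxed{\ \mathrm{Re}\,E_{\rm Cas}=\omega\Big\{(D-3)\,\mathcal E[P^\perp]+\mathcal E[P^\parallel]-\frac12+\frac{D-14}{24\pi}\,\ell+\frac1{2\pi}\sum_{i=1}^2t_i\log\frac{\mu}{\omega h_i}\Big\}\ } \tag{21}
$$

together with

$$
\mathrm{Im}\,E_{\rm Cas}=-\frac\omega2\Big[(D-3)\big(y^\perp_1+y^\perp_2\big)+\sum_jy^\parallel_j\Big]. \tag{22}
$$

The polynomials are given by (9) and (10), the functional $\mathcal E$ by (16), and the $y_j$ are the positive zeros of (11). The Gauss–Bonnet term contributes $\alpha\omega(t_1+t_2)$ to the classical Lagrangian, so the dependence on $\mu$ is compensated by $\mu\,d\alpha/d\mu=1/2\pi$.

For two massive ends, the motion of the ends always raises the energy. Indeed, $\arg P^\perp(iw)<\pi/2$. Also $U>0$ and $M_1<0$ on the imaginary axis, so (10) gives $\arg P^\parallel(iw)<\pi/2+\arg(t+iw)$. In both sectors, therefore, $\Theta^{\rm Dir}+\pi-\Theta$ is positive, and it is $O(w^{-3})$ at infinity. Since $d\Theta^{\rm Dir}/dw\ge\ell$, the differences $w_{j+1}-w_j^{\rm Dir}$ are positive and $O(j^{-3})$. The bracket in (13) tends to a convergent sum of these differences plus the unpaired frequencies $w_1^\perp=1$ and $w_2^\parallel>1$. Independently of $\mu$,

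$$
\mathrm{Re}\,E_{\rm Cas}>E_{\rm Dir}+\frac{D-2}{2}\,\omega\qquad(m_1,m_2>0). \tag{23}
$$

For long strings, $\omega\to0$ at fixed $\gamma,\alpha,m_i$, and $L=2/\omega+O(1)$. Equation (5) reads $\gamma=m\kappa\sqrt{1-\omega/\kappa}+\alpha\kappa^2$. Hence $\kappa$ and $x$ are analytic at $\omega=0$, and $h=\sqrt{\kappa/\omega}$. The rescaled polynomials $P^\perp(h\eta)/h$ and $P^\parallel(h\eta)/h^2$ tend, with coefficient errors $O(\omega)$, to

$$
p^\perp=1+\eta-x\eta^3,\qquad
p^\parallel=4(1+\eta)+(1-x)\big[3\eta^2-2-(2+x\eta^2)\eta(1+\eta)\big].
$$

The argument used for $P$ applies to $p$ as well. There are no imaginary zeros, and the only zero in the right half-plane, if there is one, is real and simple. It follows that $\mathrm{Re}\sum\zeta\log\zeta$, summed over the roots of $p(-\zeta)$, is a smooth function of the coefficients. We denote its limiting values by $\Sigma^\perp$ and $\Sigma^\parallel$.

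Since $G$ has neither zeros nor poles in the open first quadrant, $I[P]$ can be evaluated along $\arg y=\pi/4$. On this ray $P(-y)/P(y)$ is uniformly bounded. In both sectors $p'(0)=p(0)$, and $\theta+1/h=\pi/2+O(\omega^{3/2})$. Therefore

$$
G(y)=1-e^{-2\pi y}+O\Big(\omega^{3/2}\big(|y|+|y|^3\big)e^{-2\ell\,\mathrm{Re}\,y}\Big),
$$

which gives $I[P]=-\frac1{24}+O(\omega^{3/2})$. The coefficient of $\omega$ in (21) is then

$$
-\frac{D-2}{24}-\frac12+\frac{D-14}{24}=-1 ,
$$

and, with $\kappa_i$ evaluated at $\omega=0$,

$$
\mathrm{Re}\,E_{\rm Cas}=\sum_i\frac{\sqrt{\omega\kappa_i}}{2\pi}\Big[\log\frac{\mu}{\kappa_i}-(D-3)\Sigma_i^\perp-\Sigma_i^\parallel\Big]-\frac2L+O(L^{-3/2}). \tag{24}
$$

The first term has the form of the classical end correction and can be removed by a choice of $\mu$. The second cannot. The classical mass is $\pi\gamma/\omega+O(\omega^{1/2})$, so (24) gives the trajectory

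$$
(\mathrm{Re}\,M)^2=2\pi\gamma(J-1)+{\rm const}\cdot J^{1/4}+O(J^{-1/4}).
$$

The intercept of [3, 10] is thus reproduced at every finite $\alpha$ and for all masses, which is a check on (21).

For $D=3$ and massless ends, the linearization of (4) gives $\delta\kappa=0$ and hence $\psi=0$. In this case no rigidity is needed and the spectrum is exactly that of [7]. The coefficient $-1$ then consists of three parts: $-\frac1{24}$, which gives the $-1/12L$ quoted there, $-\frac12$ from the absent mode $w=1$, and $-\frac{11}{24}$ from the curvature of the worldsheet.

The growth rates also have simple limits. In the variable $y\sqrt\omega$, the second term of (11) is exponentially small on compact subsets of the right half-plane. Hurwitz's theorem gives $y_j\sim h_i\eta_i$, where $\eta_i$ is the positive zero of the corresponding $p$. Hence $\mathrm{Im}\,E_{\rm Cas}$ is of order $L^{-1/2}$ whenever it is nonzero. In the proper time of the end the rate is $\kappa\eta$. It exceeds $\sqrt{\gamma/\alpha}$, because both polynomials $p$ are positive at $\eta=x^{-1/2}$. The instability can therefore lie below the string scale only for large $\alpha$, and we draw no conclusion from it about real mesons.

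For short strings, $\omega\to\sqrt{\gamma/\alpha}$, $\theta_i\to0$ and $\ell=\omega L+O(L^3)$. Here $\beta\to1$, and $(1-x)/t=m\omega h/\gamma$ has a nonzero limit at a massive end. By (9) and the second form of (10), all the numbers $z$ stay bounded. Only the integrals $I[P]$ can be singular.

The number of roots $w_j\le w$ is the integer part of $\Theta(w)/\pi$. Rotating the first two terms of (14) to the imaginary axis turns them into $\frac1{2\pi}\int we^{-\delta w}d\Theta$. Subtracting them from the sum and integrating by parts, we find

$$
I[P]=\frac12\lim_{\delta\to0}\int_0^\infty\Big(\Big\{\frac{\Theta}{\pi}\Big\}-\frac12\Big)(1-\delta w)\,e^{-\delta w}\,dw ,
$$

where braces denote the fractional part. The interval $w<w_*=\ell^{-1/2}$ contributes $O(\ell^{-1/2})$. Beyond it $\Theta'=\ell+O(w^{-2})$ uniformly, so replacing $dw$ by $d\Theta/\ell$ causes an error of the same order. Thus

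$$
I[P]=-\frac{\pi}{4\ell}\Big(u^2-u+\frac16\Big)+O(\ell^{-1/2}),\qquad u=\Big\{\frac{\Theta(w_*)}{\pi}\Big\}.
$$

Up to $O(\ell^{1/2})$, $\Theta(w_*)$ is the sum of the limiting arguments of $P_1$ and $P_2$. This sum is $\pi$ or $2\pi$, except in the planar sector with exactly one massive end, where it is $3\pi/2$. We obtain

$$
\mathrm{Re}\,E_{\rm Cas}=O(L^{-1/2})-\frac{\pi}{24L}\times
\begin{cases}
D-2,&\text{both ends massive or both massless},\\[2pt]
D-\frac72,&\text{exactly one end massive}.
\end{cases} \tag{25}
$$

The first line is the full Lüscher term. The second reflects the fact that, at high frequencies, a massless end is free in the plane of rotation while a massive end is fixed. For a string moving in a plane ($D=3$) with one massive end, the energy is $+\pi/48L$ to leading order. The negativity asserted in [7] therefore fails. Unlike the change of sign noted in [8], this does not depend on the renormalization scale.

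Finally, (21) extends to an arbitrary end action $-\int F(k)\,ds$ with $F'(k)\neq0$ on the rotating solution. At each end, set $\alpha=-F'(k)$ and $m=F(k)-kF'(k)$ at the background value of $k$. The quadratic action then differs from that of $S_0$ only by $-\frac12F''\int(\delta k)^2ds$. Put $f=F''k\omega^2h^2/\gamma$. By (3), the quantities $M_1$, $M_2$, $M_3$ acquire the terms $f(Y-h^2)^2$, $2fhy(Y-h^2)$ and $-4fh^2y^2$, respectively. Hence $P^\perp$ is unchanged, and

$$
P^\parallel\ \longrightarrow\ P^\parallel+f\Big[(Y-h^2)\big((y+t)^2+h^2\big)-\beta y(y+t)(y^2+1)(Y+3h^2)\Big]. \tag{26}
$$

The value at $y=i$ remains a real multiple of $t+i$, and the end still contributes $t$ to $\sum z$. Equation (15) was derived for arbitrary real polynomials. So (21), with the replacement (26), gives the renormalized half-sum of the frequencies with positive real part for all these models, including $\alpha<0$. The count of growing modes and Eqs. (22)–(25) have been established only for the model (1) with $\alpha>0$.
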